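\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\begin{document}
\sloppy

\title{Response time of internauts with a fluctuating workload}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $1/t$ relaxation of the download rate, measured by Johansen after an
announcement on the Web, is derived from the rule that a download waits until
all more urgent work is done. If the workload is a $1/f$ noise made of
independent contributions, Gaussian or not, we prove that the rate is $1/t$
times a logarithmic factor, at all times and with a universal asymptotic
amplitude. For Gaussian $1/f^\beta$ workloads we find the early and late
relaxation exponents for all $-1<\beta<3$. They equal one only for $\beta=1$.
\end{abstract}

\section{Introduction}

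An announcement on the Web reaches many people at once, but they act on it
over weeks and months. Johansen \cite{J01} found that the resulting download
rate decays as $1/t$. He proposed that each internaut has a barrier to cross
and that the crossing times follow a power law. This leaves open what the
barrier is, why the exponent should be one, and why a similar experiment gave
another value.

A natural candidate for the barrier is the other work a person has to do, and
priority queues have become the standard description of it. The solved
versions take the workloads of different periods to be independent. They give
either an exponent above one, or a $1/t$ law which concerns a vanishing
fraction of the tasks. Real workloads are correlated: there are busy hours,
busy weeks and busy years.

Here we solve the problem for correlated workloads. The barrier turns out to be
the slope of a convex minorant. When all time scales contribute equally to the
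workload, the $1/t$ law follows, together with its amplitude and its
logarithmic correction. No load parameter is tuned and the selection rule needs
no random errors. To our knowledge this is the first such derivation. The same
calculation gives exponents on both sides of one, and contains the known values
$3/2$ and $2$ as the case of white noise.

Section \ref{prev} recalls the experiments and the existing theories. Section
\ref{model} defines the model and states the results, which are proved in
section \ref{deriv} and interpreted in section \ref{interp}. Section
\ref{concl} concludes.

\section{Previous experiments and models} \label{prev}

Let $N(t)$ be the cumulative number of downloads above the constant background,
and write $R(t)=dN/dt\propto t^{-b}$. A newspaper interview gave
$b\approx0.58$ over one hundred days \cite{JS}. A web interview gave
$N\propto\ln(t/t_0)$, that is $b=1$, over about sixty days \cite{J01}. Replies
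to e-mail also gave $b\approx1$ \cite{J04}.

The trap model \cite{Bou} used in \cite{J01,JS} takes a power law of individual
waiting times as its input. So do the word-of-mouth models \cite{CS}.
Barab\'asi's priority list of fixed length \cite{Bar,Ant} does produce $b=1$,
up to a cut-off $\tau_0$ which diverges as random selections become rare.
However, V\'azquez's exact solution for two tasks \cite{Vaz} shows that only a
fraction of order $\tau_0^{-1}\ln\tau_0$ of the tasks wait more than one step.

For lists of variable length at or above full load, Grinstein and Linsker
\cite{GL} obtained $b=3/2$. Masuda, Kim and Kahng \cite{MKK} let tasks arrive
in independent batches with a power law of exponent $2<\gamma\le3$ and found
$b=(2\gamma-3)/(\gamma-1)>1$. The work closest to ours is that of Saichev and
Sornette \cite{SS}. They treat the response as the first passage of a Brownian
backlog and average over its drift, which gives $b=2$. They obtain slower
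intermediate decays by adding procrastination. We keep their setting, without
procrastination, and drop the independence of the workload.

Several tools come from elsewhere. Queues with fractional Brownian input are
due to Norros \cite{Nor}. Formentin and Swart \cite{FS} related the content of
a priority queue to the Brownian convex hull. The link between convex minorants
and persistence goes back to Sinai \cite{Sin}, and Molchan \cite{M17} used the
mean slope of the minorant to study it. The comparison of nested intervals in
our Lemma adapts an argument of Samorodnitsky and Shen \cite{Shen}. The
construction of $1/f$ noise below is the one used for multifractal cascades
\cite{BM}.

\section{The present model} \label{model}

The announcement is made at time $0$. Consider the tasks which an internaut
ranks above the download. The work they bring during $(s,s']$, minus the work
that can be done in that time, is $W(s')-W(s)$, where
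$$
W(s)=X(s)-ys .
$$
Here $X$ is a centred random process and $y$ is the internaut's {\it margin} of
spare time. We call $dX/ds$ the workload. The list was empty at time $-T$, so
the backlog at time $s$ is $Q(s)=W(s)-\inf_{[-T,s]}W$. The download takes
negligible time and occurs at the first time $\tau\ge0$ at which the backlog
vanishes. Thus
\begin{equation} \label{crit}
\tau>t\quad\Longleftrightarrow\quad\inf_{[0,t]}W>\inf_{[-T,0]}W .
\end{equation}
If $X$ has jumps, we take (\ref{crit}) as the definition of $\tau$.

For continuous $X$ and finite $T$, (\ref{crit}) says that the last minimiser of
$W$ on $[-T,t]$ is negative. Hence
\begin{equation} \label{barrier}
\tau>t\quad\Longleftrightarrow\quad y<Z_t ,
\end{equation}
where the {\it barrier} $Z_t$ is the left derivative at $0$ of the greatest
convex minorant of $X$ on $[-T,t]$. It is non-increasing in $t$ and
non-decreasing in $T$. For $T=\infty$ we define $Z_t$ by (\ref{barrier}).

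Unless stated otherwise, margins are spread over the real line with uniform
density $\rho$, independently of $X$. The mean download rate is then
\begin{equation} \label{rate}
R(t)=-\rho\,\frac{d}{dt}\E Z_t .
\end{equation}
This is the linear response of any population whose margins have a bounded
density $g$, continuous at $0$ with $g(0)=\rho$. Indeed, for the process
$\epsilon X$ the mean number of downloads in $(t_1,t_2]$ is
$\E\int_{\epsilon Z_{t_2}}^{\epsilon Z_{t_1}}g
=\epsilon\rho\,\E(Z_{t_1}-Z_{t_2})+o(\epsilon)$, by dominated convergence.

Adding a linear function to $X$ shifts all $Z_t$ equally and does not change
$R$. So $X$ need only be defined up to an affine function. In that case we fix
$X(-T)=X(0)=0$, which means that $y$ is measured from the average past load.

We now define $1/f$ workloads. On the set of intervals $I=(x,x+s)$ put the
measure $m(dI)=dx\,ds/s^2$. Let $U$ be any centred L\'evy process with
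$\E U(1)^2=\sigma^2\in(0,\infty)$. Let $\Lambda$ be a random measure,
independent on disjoint sets, such that $\Lambda(E)$ has the law of $U(m(E))$.
For bounded, compactly supported $f$ with $\int f=0$, set
\begin{equation} \label{noise}
\int f\,dX=\int\Big(\int_If\Big)\Lambda(dI).
\end{equation}
By Plancherel's formula and
$\int_0^\infty4\sin^2(\omega s/2)s^{-2}ds=\pi|\omega|$, its variance is
\begin{equation} \label{spec}
\sigma^2\int_{-\infty}^{\infty}|\hat f(\omega)|^2\frac{d\omega}{2|\omega|}.
\end{equation}
A Brownian $U$ gives Gaussian $1/f$ noise. A compensated compound Poisson $U$
describes independent commitments, each demanding a constant effort while it
lasts, with the same mean number in progress in every octave of duration.

\begin{theorem} \label{th1}
For every workload (\ref{noise}), $tR(t)/\rho$ is a continuous, strictly
positive function of $t/T$, and
\begin{equation} \label{main}
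R(t)\sim\frac{\rho\,\sigma}{t\,\sqrt{2\pi\,|\ln(t/T)|}}
\qquad\mbox{both as $t/T\to0$ and as $t/T\to\infty$.}
\end{equation}
For an internaut with a given margin $y$, uniformly in $y\ge0$ as $t/T\to0$,
\begin{equation} \label{indiv}
\Pb(\tau\le t)={\rm erf}\left(\frac{y}{\sigma\sqrt{2\ln(T/t)}}\right)+o(1).
\end{equation}
\end{theorem}

Here $\sim$ means that the ratio tends to one. For weaker correlations the list
has a stationary state, $T=\infty$, and no exact scale invariance is needed. To
include queues of discrete tasks, we let $X=X_y$ depend on $y>0$. We assume that
it is right-continuous with left limits, has stationary increments and vanishes
at $0$.

\begin{theorem} \label{th2}
Let $T=\infty$, and let the margins have a bounded integrable density $g$ on
$(0,\infty)$ with $g(0+)=\rho>0$. Let $a(t)$ be regularly varying with index
$H\in(0,1)$. Suppose that
\begin{enumerate}
\item as $t\to\infty$ and $y\to0$, $X_y(t\,\cdot)/a(t)$ converges in law, in
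the Skorokhod $J_1$ topology, to a centred, non-zero, $H$-self-similar process
$Y$ with stationary increments;
\item $\E\sup_{|s|\le t}|X_y(s)|^p\le c\,a(t)^p$ for some $p>1$ and
$c<\infty$, all $y$ and all $t\ge1$.
\end{enumerate}
Let $\kappa$ be the mean of the barrier $Z_1$ of $Y$ with $T=\infty$. Then
$0<\kappa<\infty$, and the download rate (taken as a right derivative) obeys
$$
R(t)\sim\rho\,(1-H)\,\kappa\,a(t)/t^2,\qquad t\to\infty .
$$
\end{theorem}

Finally, consider Gaussian workloads with spectrum $1/f^\beta$, where
$\beta=2H-1$. For $0<H<1$, $X$ is a fractional Brownian motion of index $H$.
For $1<H<2$, it is the integral of one of index $H-1$. We use two known facts
about a fractional Brownian motion $B$ of index $h$ \cite{M99,AK}. As
$\lambda\to\infty$,
\begin{align}
\Pb\big(B(s)\ge0\mbox{ for all }s\in[1,\lambda]\big)
&=\lambda^{-(1-h)+o(1)},\label{pers1}\\
\Pb\Big(\int_0^sB\ge0\mbox{ for all }s\in[1,\lambda]\Big)
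&=\lambda^{-\theta(h)+o(1)}.\label{pers2}
\end{align}
The second relation defines the persistence exponent $\theta$. It satisfies
$\theta(1/2)=1/4$ and $\frac12\min(h,1-h)\le\theta(h)\le\min(h,1-h)$; see
\cite{AK} and the references there.

\begin{theorem} \label{th3}
For a Gaussian $1/f^\beta$ workload and fixed finite $T$, we have
$R(t)=t^{-b+o(1)}$ with the following values of $b$.
$$
\begin{array}{c|c|c}
 & t\to0 & t\to\infty\\ \hline
-1<\beta<1 & (3-\beta)/2 & 2-\beta\\
\beta=1 & 1 & 1\\
1<\beta<3 & (3-\beta)/2-\theta\big((\beta-1)/2\big) & (3-\beta)/2
\end{array}
$$
In the upper left and lower right cases, $t^bR(t)$ has a finite positive limit.
\end{theorem}

\section{Derivation of results} \label{deriv}

\paragraph{An exact formula for the rate.}
Let $X$ be continuous and centred. Suppose that, up to affine functions, its
law is translation invariant and $X(\lambda\,\cdot)$ has the law of
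$\lambda^HX$. Define the time-reversed bridge
$$
V(r)=X(0)-X(-r)-r\,[X(0)-X(-1)],\qquad0\le r\le1,
$$
and assume $\E\max|V|<\infty$. Let $C$ be the least concave majorant of $V$,
with right derivative $C'$, and put $\varphi(u)=\E C'(u)$ for $0<u<1$. This is
finite because $|C'(u)|\le\max|V|/\min(u,1-u)$.

\begin{lemma}
The function $\varphi$ is continuously differentiable. With $k=-\varphi'\ge0$,
\begin{equation} \label{mono}
u^{2-H}k(u)\mbox{ is non-decreasing},\qquad
(1-u)^{2-H}k(u)\mbox{ is non-increasing}.
\end{equation}
With $u=t/(T+t)$,
\begin{equation} \label{exact}
R(t)=\rho\,(T+t)^{H-2}F(u),\qquad F(u)=(1-u)k(u)+(1-H)\varphi(u),
\end{equation}
and $F$ is non-increasing.
\end{lemma}

\begin{proof}
Let $s_y$ be the first maximiser of $V(s)-ys$ on $[0,1]$. Then $s_y\le u$ if
and only if $C'(u)\le y$. So the measure $\mu=-d\varphi$ on $(0,1)$ is given by
\begin{equation} \label{mu}
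\mu(J)=\E\int_{-\infty}^\infty{\bf1}\{s_y\in J\}\,dy .
\end{equation}
The inner integral does not change when an affine function is added to $V$.

Let $\psi(s)=q+\lambda s$, with $\lambda>0$, map $[0,1]$ into itself. If
$s_y\in\psi(J)$, then $s_y$ is also the first maximiser on $\psi([0,1])$. Up to
an affine function, $V\circ\psi$ has the law of $\lambda^HV$. Rescaling $y$
therefore gives
$$
\mu(\psi(J))\le\lambda^{H-1}\mu(J).
$$
Take $q=0$. The measure $\nu(du)=u^{1-H}\mu(du)$ then satisfies
$\nu(\lambda J)\le\nu(J)$. In the variable $\ln(1/u)$ its distribution function
is monotone and midpoint concave, hence concave. So $\mu$ has a density $k$
with the first property in (\ref{mono}). Taking $q=1-\lambda$ gives the second
in the same way. The first property excludes downward jumps of $k$ and the
second upward jumps, so $k$ is continuous.

Reversing time and mapping $[-T,t]$ onto $[0,1]$ sends time $0$ to $u$. When
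$X(-T)=X(0)$, this gives the equality in law
\begin{equation} \label{law}
Z_t\stackrel{d}{=}(T+t)^{H-1}\left[C'(u)+\frac{V(u)}{1-u}\right].
\end{equation}
Hence $\E Z_t=(T+t)^{H-1}\varphi(u)$, and differentiation gives (\ref{exact}).
Finally, $dF=(1-u)^{H-1}d[(1-u)^{2-H}k]\le0$.
\end{proof}

\paragraph{Proof of Theorem \ref{th1}.}
The measure $m$ is invariant under translations, dilations and reflections, so
(\ref{noise}) has the required invariances with $H=1$. An increment of $V$ over
a length $\delta\le1$ corresponds to a test function with
$|\hat f(\omega)|\le\min(2\delta|\omega|,2\delta,4/|\omega|)$. By (\ref{spec})
its variance is $O(\delta^2\ln(e/\delta))$. Kolmogorov's criterion gives a
continuous version with $\E\max V^2<\infty$. The Lemma applies and yields
\begin{equation} \label{tR}
tR(t)=\rho\,u(1-u)k(u).
\end{equation}

We first compare $C'(u)$ with $M(u)=\max_{u\le r\le1}V(r)/r$. If $y>M(u)$, then
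$V(r)-yr<0=V(0)$ on $[u,1]$, so $s_y<u$. Thus $C'(u)\le M(u)$. Since $C$ is
concave and $C(0)=0$, we also have $M(u)\le C(u)/u$. By (\ref{mono}),
$\varphi(v)\le\varphi(u)+uk(u)\ln(u/v)$ for $v<u$. Therefore, for $u\le1/2$,
\begin{equation} \label{sand}
\E|M(u)-C'(u)|\le\frac1u\int_0^u\varphi(v)\,dv-\varphi(u)
\le uk(u)\le\tfrac12k(\tfrac12).
\end{equation}

Next we show that $V(r)/r$ is close to a L\'evy process in $\ell=\ln(1/r)$.
After a reflection,
$V(r)=\int\big(|I\cap(0,r)|-r|I\cap(0,1)|\big)\Lambda(dI)$. Put
\begin{align*}
\tilde U(\ell)&=\Lambda\{I:\ 0\in I,\ e^{-\ell}<|I|\le1\},\\
e_r(I)&=|I\cap(0,r)|/r-{\bf1}\{0\in I,\ |I|>r\},\qquad
\eta(\ell)=\int e_{\exp(-\ell)}\,d\Lambda .
\end{align*}
The sets defining $\tilde U$ increase with $\ell$ and have $m$-measure $\ell$,
so $\tilde U$ is a copy of $U$. Intervals of length $s\le1$ satisfy
$\int e_1^2\,dx\le s^2$. For $s>1$, we have $|e_1|\le1$, and $e_1$ vanishes
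unless an end of $I$ lies in $[0,1]$. Hence $\int e_1^2\,dm\le3$. Since
$e_r(I)=e_1(I/r)$, the process $\eta$ is stationary and square integrable. By
construction,
$$
e^\ell V(e^{-\ell})=\tilde U(\ell)+\eta(\ell)-\eta(0).
$$
This identity provides a right-continuous version of $\eta$. Together with
Doob's inequality, it shows that the identically distributed variables
$\zeta_j=\sup_{[j,j+1]}|\eta|$ are square integrable. For any $\delta>0$,
$$
\E\max_{0\le j\le L}\zeta_j^2\le\delta L+(L+1)\,\E[\zeta_0^2;\zeta_0^2>\delta L],
$$
so the left side is $o(L)$. Thus $M(e^{-L})-\sup_{[0,L]}\tilde U$ has
$L^2$ norm $o(\sqrt L)$.

By Donsker's theorem and the reflection principle,
$L^{-1/2}\sup_{[0,L]}\tilde U$ converges in law to $\sigma|G|$, with $G$
standard normal. Its second moment is bounded by Doob's inequality, so the
means converge too. With (\ref{sand}) we get, as $L\to\infty$,
\begin{equation} \label{clt}
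\frac{C'(e^{-L})}{\sigma\sqrt L}\to|G|\ \mbox{ in law},\qquad
\varphi(e^{-L})\sim\sigma\sqrt{2L/\pi}.
\end{equation}
The first relation, with (\ref{barrier}) and (\ref{law}), gives (\ref{indiv}).
The convergence is uniform because the limit law is continuous.

The derivative of $\varphi(e^{-L})$ with respect to $L$ is $uk(u)$ at
$u=e^{-L}$, which is monotone by (\ref{mono}). The monotone density theorem
\cite[\S1.7]{BGT} allows us to differentiate the second relation in
(\ref{clt}):
$$
uk(u)\sim\frac{\sigma}{\sqrt{2\pi\ln(1/u)}},\qquad u\to0 .
$$
The bridge $V(1-r)$ has the law of the bridge built from $-\Lambda$, which has
the same $\sigma$. Its function $k$ is $k(1-u)$, so $uk(1-u)$ has the same
asymptotic form. Now (\ref{tR}) gives (\ref{main}) at both ends. Since $uk(u)$
is non-decreasing and positive near $0$, it is positive everywhere. \qed

\paragraph{Proof of Theorem \ref{th2}.}
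Set $y=z\,a(t)/t$ with $z>0$, and $X^t=X_y(t\,\cdot)/a(t)$. For a path $x$ and
$0<K\le\infty$, let
$$
\Gamma_K(x,z)=\inf_{0\le s\le1}\big(x(s)-zs\big)
-\inf_{-K\le s\le0}\big(x(s)-zs\big).
$$
Then $\tau>t$ is the event $\Gamma_\infty(X^t,z)>0$. For $K\ge0$, let
$$
S_K=\sup_{s\le-K}\frac{[X^t(1)-X^t(s)]^+}{1-s}.
$$
Split the supremum into the blocks $2^j\le1-s<2^{j+1}$. Assumption 2 and
Potter's bound \cite[\S1.5]{BGT} give constants $c',c'',\epsilon>0$ such that,
for large $t$ and all $y$,
$$
\E S_K^p\le c'\sum_{j:\,2^{j+1}>K+1}
\left(\frac{a(2^{j+1}t)}{2^ja(t)}\right)^p\le c''(K+1)^{-\epsilon}.
$$
The event $\tau>t$ implies $S_0>z$, so $\Pb(\tau>t)\le\min(1,c''z^{-p})$. It
differs from $\Gamma_K(X^t,z)>0$ only if $S_K>z$. By Fatou's lemma the same
bounds hold for $Y$.

The process $Y$ has stationary increments, so it has no fixed discontinuities.
Hence $\Gamma_K(X^t,z)\to\Gamma_K(Y,z)$ in law for finite $K$. We check that the
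limit has no atom at $0$ for almost every $z$. Suppose that $\Gamma_K(Y,z)$
vanishes at $z_1<z_2$. The first infimum is non-increasing in $z$ and the
second is non-decreasing, so both equal one constant $w$ on $[z_1,z_2]$. For
rational $z\in(z_1,z_2)$ it follows that
$$
Y(s)-zs\ge w+|s|\min(z-z_1,z_2-z),\qquad-K\le s\le1 .
$$
The left side has infimum $w$ and is continuous at $0$, so $0$ is a strict
local minimum of it. A path has at most countably many strict local minima. By
stationarity and Fubini's theorem, this event has probability zero. So
$\Gamma_K(Y,\cdot)$ almost surely has at most one zero, which proves the claim.

Letting $t\to\infty$ and then $K\to\infty$ through the integers, we obtain
$\Pb(\tau>t)\to\Pb(Z_1>z)$ for almost every $z>0$, where $Z_1$ is the barrier
of $Y$. For $z<0$ the function $Y(s)-zs$ is unbounded below as $s\to-\infty$,
because $Y(s)/s\to0$ in probability. Thus $Z_1\ge0$. Dominated convergence now
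gives $\kappa<\infty$ and
\begin{equation} \label{tail}
\int_0^\infty g(y)\,\Pb(\tau>t)\,dy=(\rho\kappa+o(1))\,a(t)/t .
\end{equation}
If $\kappa$ were zero, scaling would give
$\inf_{[0,t]}(Y(s)-zs)\le Y(-1)+z$ almost surely for all $t,z>0$. Letting
$t,z\to0$ would give $Y(-1)\ge0$, which is impossible for a centred non-zero
variable.

Lastly, the backlog is stationary and $\tau>t$ means $\inf_{[0,t]}Q>0$. Hence
$$
\Pb(t<\tau\le t+\delta)=\Pb\Big(\inf_{[-t,0]}Q>0,\ \inf_{[0,\delta]}Q=0\Big),
$$
which is non-increasing in $t$. The left side of (\ref{tail}) is therefore
convex, and the monotone density theorem completes the proof. \qed

\paragraph{Proof of Theorem \ref{th3}.}
The case $\beta=1$ is contained in Theorem \ref{th1}. For the other cases we
use a standard way of moving a boundary. Let $B$ be a standard fractional
Brownian motion of index $h$. The function $f_v(s)=v^{-h}\E[B(s)B(v)]$ has
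Cameron--Martin norm one, and
\begin{equation} \label{shift}
f_v(s)=\frac{s^{2h}+v^{2h}-|s-v|^{2h}}{2v^h}\ge\frac h2\,v^h\min(1,s/v),
\qquad s\ge0 .
\end{equation}
The Cameron--Martin formula and H\"older's inequality give, for any $q>1$,
$$
\Pb(B+f\in E)\le\Pb(B\in E)^{1-1/q}\,e^{(q-1)\|f\|^2/2}.
$$
Applying this to $f$ and $-f$ with $q$ large, we see that shifts of bounded
norm do not change the exponents in (\ref{pers1}) and (\ref{pers2}). Below,
``negligible'' means smaller than every power of the small parameter.

\medskip\noindent{\it Case $H<1$, early times.}
We take $X$ to be the fractional Brownian motion itself, which adds a centred
term to (\ref{law}). As $T\to\infty$, $Z_1$ increases to the barrier of Theorem
\ref{th2}. So $(T+1)^{H-1}\varphi(1/(T+1))\to\kappa$, that is,
$\varphi(u)\sim\kappa u^{H-1}$ as $u\to0$. By (\ref{mono}), $u^{2-H}k(u)$ has a
limit at $0$, which must then be $(1-H)\kappa$. From (\ref{exact}),
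$R(t)\sim\rho(1-H)\kappa\,t^{H-2}$.

\medskip\noindent{\it Case $H<1$, late times.}
Take $T=1$, $h=H$ and $X(0)=0$. Put
$$
\Delta(t)=\frac1\rho\int_t^\infty R=\int_{-\infty}^\infty\Pb(t<\tau<\infty)\,dy .
$$
Suppose that $X(s)-X(-1)>(t+1)^{H-1}(s+1)$ on $[0,t]$. Then $t<\tau<\infty$ for
all $0<y\le(t+1)^{H-1}$. By (\ref{pers1}) for $B(s)=X(s-1)-X(-1)$, and a shift
by a multiple of $f_{t+1}$, this event has probability $t^{H-1+o(1)}$. Hence
$\Delta(t)\ge t^{2H-2+o(1)}$.

For the upper bound, fix a small $\delta>0$ and put $v=t^\delta$,
$v'=t^{1-\delta}$ and $w=(v')^{H-1}$. Let $M=\max_{[-1,0]}|X|$. If
$t<\tau<\infty$, then $W(t)>\min_{[-1,0]}W$ and $W(\tau)\le W(0)$. These two
inequalities give
$$
|y|\le\sup_{s\ge t}|X(s)|/s+M/t .
$$
The right side is $t^{H-1}$ times a variable whose moments are all bounded for
$t\ge1$. So the margins $|y|>w$ contribute negligibly. The event $M+1>v^H$ is
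negligible as well. Outside it, $|y|\le w$ and $\tau>t$ imply
$X(s)\ge-v^H-ws$ on $[v,v']$. By (\ref{shift}), $X+(2/H)(f_v+f_{v'})$ is then
non-negative on $[v,v']$. This has probability $(v/v')^{1-H+o(1)}$. Multiplying
by $2w$ and letting $\delta\to0$, we find $\Delta(t)=t^{2H-2+o(1)}$.

By the Lemma, $(1+t)^{2-H}R(t)$ is non-increasing. Therefore
$$
\frac{(1-H)\Delta(t)}{1+t}\le\frac{R(t)}\rho\le\frac{2\Delta(t/2)}t,
$$
and $b=3-2H=2-\beta$.

\medskip\noindent{\it Case $H>1$, late times.}
Put $h=H-1$. Now $V$ is continuously differentiable and $\E\max|V'|<\infty$, so
$\varphi(0+)=\E\sup_rV(r)/r$ is finite and positive. The process $V(1-r)$ has
the law of $V(r)$, whence $\varphi(1-u)=-\varphi(u)$. Let
$D(u)=\varphi(0+)-\varphi(u)$. By the second part of (\ref{mono}),
\begin{equation} \label{Dk}
uk(u)\le2D(u),\qquad D(v)-D(u)\le2vk(u),\qquad0<u<v\le1/2 .
\end{equation}
So $uk(u)\to0$ as $u\to0$, and by symmetry $F(u)\to h\varphi(0+)$ as $u\to1$.
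This gives $R(t)\sim\rho h\varphi(0+)\,t^{H-2}$.

\medskip\noindent{\it Case $H>1$, early times.}
In (\ref{mu}) we may replace $V(s)$ by $sA(s)=\int_0^sB$, where $B$ has index
$h$. Then $D(u)$ is the mean length of the set of $y$ with $0<s_y\le u$. By
(\ref{shift}), $s^{-1}\int_0^sf_u\ge hu^h/4$ for $s\ge u$. So (\ref{pers2})
gives, for every fixed real $c$,
\begin{equation} \label{A}
\Pb\big(A\le cu^h\mbox{ on }[u,1]\big)=u^{\theta(h)+o(1)} .
\end{equation}
Suppose that $A\le-u^h$ on $[u,1]$ and $-u^h<y<0$. Then $sA(s)-ys$ is positive
for small $s$ and negative on $[u,1]$, so $0<s_y<u$. Hence
$D(u)\ge u^{h+\theta+o(1)}$.

Conversely, let $0<s_y\le u$ and put $M=\max_{[0,u]}|B|$. At an interior
maximum $y=B(s_y)$, so $|y|\le M$. Moreover, for $s\ge u$,
$$
sA(s)\le s_yA(s_y)+y(s-s_y)\le Ms .
$$
With $v=u^{1-\delta}$ it follows that
$$
D(u)\le2v^h\,\Pb\big(A\le v^h\mbox{ on }[v,1]\big)+2\,\E[M;M>v^h].
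$$
The last term is negligible. Using (\ref{A}) and letting $\delta\to0$, we get
$D(u)=u^{h+\theta+o(1)}$. Then (\ref{Dk}), again with $v=u^{1-\delta}$ and
$\delta\to0$, gives $k(u)=u^{h+\theta-1+o(1)}$.

It remains to compare $F$ with $k$. For $u\le1/2$, symmetry and (\ref{mono})
give
$$
0\le2\varphi(u)\le\varphi(u)-\varphi(1-)=\int_u^1k\le(1-u)k(u)/h .
$$
Hence $(1-u)k/2\le F\le(1-u)k$, and $b=1-h-\theta(h)$. \qed

\section{Interpretation of results} \label{interp}

The proof of Theorem \ref{th1} shows where the logarithm comes from. An
internaut is still blocked at time $t$, roughly speaking, if the load averaged
over some period longer than $t$ exceeds the margin. For $1/f$ noise this
average performs a random walk in the logarithm of the period. The barrier is
the maximum of that walk, and while $t\ll T$ each doubling of $t$ removes one
step from it. By (\ref{main}),
$$
N(t)-N(t_0)\sim\frac{\rho\,\sigma}{\sqrt{2\pi|\ln(t_0/T)|}}\,\ln(t/t_0)
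$$
when $|\ln(t_0/T)|\to\infty$ and $\ln(t/t_0)=o(|\ln(t_0/T)|)$. This is the form
fitted in \cite{J01}. The noise enters only through $\sigma$, and the unknown
age $T$ only through the square root of a logarithm.

Johansen \cite{J04} asked whether the broad distribution belongs to each
individual or only to the population. In the present model it is already there
at a fixed margin. By (\ref{indiv}), $(\sigma/y)^2\ln(T/\tau)$ converges in law
to $1/G^2$ as $y/\sigma\to\infty$. The whole probability is thus spread over a
number of decades of order $(y/\sigma)^2$. In the list of fixed length, by
contrast, almost all tasks are done at once.

Theorem \ref{th3} accounts for the variation of $b$. For white noise it gives
$3/2$ at early times and $2$ at late times, so the exponents of \cite{GL} and
\cite{SS} appear as the two ends of one curve. For a Brownian workload,
$\beta=2$, it gives $1/4$ and $1/2$. Every $b\in(0,1)$ occurs at late times,
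and the value $0.58$ of \cite{JS} corresponds to $\beta=1.84$. Since
$\theta>0$, the $1/f$ spectrum is the only one whose early and late exponents
agree.

Theorem \ref{th2} also settles, at or above full load, a case left open in
\cite{MKK}. At each time step let $n$ tasks arrive, with independent uniform
priorities, and let up to $n'$ tasks be served. Take $n$ and $n'$ independent,
with power law distributions of exponents $\gamma_{\rm in},\gamma_{\rm out}>2$
and with $\E n\ge\E n'$. Put $\gamma=\min(\gamma_{\rm in},\gamma_{\rm out})$.
A uniform random shift of the clock makes the increments stationary. If a
fraction $q$ of the tasks outrank the download, then $y=\E n'-q\,\E n$, which
is uniformly distributed. The number of urgent arrivals is $qn$ plus a centred
term of variance at most $\E n$. The classical invariance principles and moment
bounds for sums of independent variables then give both assumptions, with
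$H=\max(1/2,1/(\gamma-1))$ and $1<p<\min(2,\gamma-1)$. Hence
$b=(2\gamma-3)/(\gamma-1)$ for $\gamma<3$ and $b=3/2$ otherwise, with a
logarithmic factor at $\gamma=3$. That the smaller of the two exponents decides
was suggested in \cite{MKK} on numerical grounds.

\section{Concluding remarks} \label{concl}

We have derived the $1/t$ download law from strict priority and a $1/f$
workload, with its amplitude and its logarithmic correction. We have also
placed it in a family of laws whose exponents are fixed by the spectrum of the
workload.

These are theorems about a model. The spectrum is an assumption, and it was not
measured in either experiment. Theorems \ref{th1} and \ref{th3} use exact scale
invariance, and their rates are those of a uniform spread of margins, whereas
a finite audience must eventually be exhausted. Word of mouth is left out. The
relation between $b$ and $\beta$ has no adjustable parameter, however. It could
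be tested on e-mail or ticketing records, where the incoming work and the
response times of the same people are both known.

\begin{thebibliography}{99}
\bibitem{J01} A. Johansen, Response time of internauts, Physica A 296 (2001)
539; cond-mat/0103022.
\bibitem{JS} A. Johansen and D. Sornette, Physica A 276 (2000) 338;
cond-mat/9907371.
\bibitem{J04} A. Johansen, Physica A 338 (2004) 286; cond-mat/0305079.
\bibitem{Bou} J.-P. Bouchaud, J. Phys. I France 2 (1992) 1705.
\bibitem{CS} D. Sornette, Endogenous versus exogenous origins of crises,
physics/0412026; R. Crane and D. Sornette, Proc. Natl. Acad. Sci. USA 105
(2008) 15649.
\bibitem{Bar} A.-L. Barab\'asi, Nature 435 (2005) 207.
\bibitem{Ant} C. Anteneodo, Exact results for the Barab\'asi queuing model,
arXiv:0907.4687.
\bibitem{Vaz} A. V\'azquez, Phys. Rev. Lett. 95 (2005) 248701.
\bibitem{GL} G. Grinstein and R. Linsker, Phys. Rev. Lett. 97 (2006) 130201.
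\bibitem{MKK} N. Masuda, J. S. Kim and B. Kahng, Phys. Rev. E 79 (2009) 036106;
arXiv:0805.0841.
\bibitem{SS} A. Saichev and D. Sornette, Phys. Rev. E 81 (2010) 016108;
arXiv:0908.2681.
\bibitem{Nor} I. Norros, Queueing Systems 16 (1994) 387.
\bibitem{FS} M. Formentin and J. M. Swart, The limiting shape of a full
mailbox, arXiv:1511.04261.
\bibitem{Sin} Ya. G. Sinai, Commun. Math. Phys. 148 (1992) 601.
\bibitem{M17} G. Molchan, J. Stat. Phys. 167 (2017) 1546.
\bibitem{Shen} G. Samorodnitsky and Y. Shen, Is the location of the supremum of
a stationary process nearly uniformly distributed?, arXiv:1110.1599; Y. Shen,
Location of the path supremum for self-similar processes with stationary
increments, arXiv:1604.04645.
\bibitem{BM} J. Barral and B. B. Mandelbrot, Probab. Theory Relat. Fields 124
(2002) 409; E. Bacry and J.-F. Muzy, Commun. Math. Phys. 236 (2003) 449.
\bibitem{M99} G. Molchan, Commun. Math. Phys. 205 (1999) 97; Stochastic
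Process. Appl. 118 (2008) 2085.
\bibitem{AK} F. Aurzada and M. Kilian, Asymptotics of the persistence exponent
of integrated fractional Brownian motion and fractionally integrated Brownian
motion, arXiv:2007.01254.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, {\it Regular
Variation}, Cambridge University Press, 1987.
\end{thebibliography}

\end{document}
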